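# A short proof that Jónsson absorption implies absorption in finitely related algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barto and Bulín proved that absorption and Jónsson absorption coincide in finite, finitely related algebras. We give a short proof from the definitions. It constructs the absorbing operation directly, with no essential relations, no surgery on primitive positive formulas and no bounded width theorem. It also improves their bound on the arity of the operation.

## 1. Introduction

A finite algebra $\mathbf A$ is *finitely related* if its term operations are exactly the polymorphisms of a structure with finitely many relations. A subuniverse $B$ *absorbs* $\mathbf A$ if there is an idempotent term operation $t$ such that $t(v)\in B$ whenever at most one entry of the tuple $v$ lies outside $B$. It *Jónsson absorbs* $\mathbf A$ if there are term operations $d_0,\dots,d_k$ with $d_i(B,A,B)\subseteq B$ for all $i$ and

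$$d_0(x,y,z)=x,\qquad d_i(x,y,y)=d_{i+1}(x,x,y)\quad(i<k),\qquad d_k(x,y,z)=z. \tag{1}$$

**Theorem 1** (Barto and Bulín [4]). *A subuniverse of a finite, finitely related algebra is absorbing if and only if it is Jónsson absorbing.*

One direction is immediate. If an $n$-ary $t$ witnesses absorption, take $d_0=x$, $d_{n+1}=z$ and, for $1\le i\le n$, $d_i=t(z,\dots,z,y,x,\dots,x)$ with $y$ in position $i$. We prove the other direction in the following form.

**Theorem 2.** *Let $\mathbb A$ be a structure on a finite nonempty set $A$ whose relations have arity at most $\theta$, where $\theta\ge2$. Let $d_0,\dots,d_k$ be polymorphisms of $\mathbb A$ satisfying (1). Then $\mathbb A$ has an idempotent polymorphism $t$ of arity*

$$n=\theta^{\,3^{|A|}-1}+1$$

*with the following property. If $B\subseteq A$ satisfies $d_i(B,A,B)\subseteq B$ for all $i$, and at most one entry of $v\in A^n$ lies outside $B$, then $t(v)\in B$.*

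### Previous proofs

Barto [2] proved that finite, finitely related algebras in congruence distributive varieties have near unanimity terms. Zhuk [13] independently bounded the arity of near unanimity polymorphisms. Bulín [10] proved Theorem 1 for congruence meet-semidistributive algebras. The proofs in [2, 10] first treat tree-shaped constraint instances and then invoke a bounded width theorem, which is unavailable in the generality of Theorem 1.

The simplest complete proof of Theorem 1 known to us is that of [4]. It runs as follows.

1. A failure of absorption is turned into a primitive positive definition of a large essential relation, using [6] and the Pol–Inv correspondence.
2. The formula is put into a normal form and subjected to Zhuk's three-stage surgery.
3. Suitably repeated surgery yields a tree formula. This termination argument is quoted from [13] (see also [3]).
4. A comb formula is extracted from the tree, and a pigeonhole argument gives a contradiction.

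The resulting arity is $\frac12(2\theta-2)^{3^{|A|}}+1$. Doubly exponential growth in $|A|$ is unavoidable [13, 5]. Barto and Bulín remark that a cleaner but less elementary proof in the style of [2] could be based on Kozik's then unwritten improvement of the machinery of [8]. For that line of work see [12] and Brady's notes [9].

### What is new

We assign to each argument $v\in A^n$ a set of candidate values for $t(v)$, and proceed in three steps.

1. **Propagate.** Enforcing local consistency never empties a candidate set.
2. **Shrink.** The candidate sets can be made minimal Jónsson absorbing sets while remaining consistent.
3. **Glue.** For minimal sets, local solutions can be made to agree, one equation at a time.

The new ingredient is the short proof of Step 2. Together with Step 3 it replaces the normal form, the surgery and the termination argument. Essential relations and the Pol–Inv correspondence are no longer needed, and **no outside result is used**. Our arity equals that of [4] for $\theta=2$ and is smaller for every $\theta\ge3$.

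Several ideas are borrowed. Lemmas 3 and 4 are versions of the walk and loop lemmas of [4], and we prove them in full. The overall plan follows [2], and the pigeonhole argument in Step 1 comes from [2, 13, 4]. Terminal components of propagation digraphs and minimal absorbing subuniverses are standard tools of Barto and Kozik [1, 7].

## 2. Two lemmas on walks

Fix $\mathbb A$ and $d_0,\dots,d_k$ as in Theorem 2. By (1), every $d_i$ is idempotent. Call a subset $Y$ of a power of $A$ *invariant* if it is closed under the $d_i$, acting coordinatewise. An *ideal* of an invariant set $Y$ is a subset $X\subseteq Y$ with $d_i(X,Y,X)\subseteq X$ for all $i$. We then write $X\trianglelefteq Y$. Ideals and singletons are invariant, and every invariant set is an ideal of itself.

For $G\subseteq A$ and $P,P'\subseteq A^2$, let $PP'$ be the composition (first $P$, then $P'$), let $P^r$ be the $r$-fold composition, and put

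$$G+P=\{b:(a,b)\in P\text{ for some }a\in G\}.$$

Directly from the definition, $\trianglelefteq$ is preserved when we take products, intersections or projections on both sides. Hence it is also preserved by composition and by $+$. For example, $P\trianglelefteq Q$ and $P'\trianglelefteq Q'$ imply $PP'\trianglelefteq QQ'$. We use these facts without comment.

We view binary relations as digraphs. Walks are directed, and a *cycle* is a closed walk of positive length. A nonempty finite set contains a cycle if each of its elements has a predecessor in it, or if each has a successor in it.

**Lemma 3.** *Let $P\trianglelefteq Q\subseteq A^2$, and let $G\subseteq A$ satisfy $G+P=G$. If $h$ lies on a $P$-cycle and some $Q$-walk leads from $G$ to $h$, then $h\in G$.*

*Proof.* Every element of $G$ has a $P$-predecessor in $G$. So we can extend the given walk backwards until it reaches a $P$-cycle in $G$. Continue backwards around that cycle until the length $r$ of the walk is a positive multiple of the lengths of both cycles. If $g\in G$ is the new starting point, then $(g,g),(h,h)\in P^r$ and $(g,h)\in Q^r$. Since $P^r\trianglelefteq Q^r$,

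$$\bigl(d_i(g,g,h),\,d_i(g,h,h)\bigr)\in P^r\qquad(0\le i\le k).$$

By (1), these pairs form a $P^r$-walk from $g$ to $h$. As $G+P=G$, we get $h\in G$. ∎

**Lemma 4.** *Let $D\subseteq A$ be invariant and let $P\trianglelefteq Q\subseteq D^2$, with $Q$ reflexive on $D$. If $P$ has a cycle, then $(c,c)\in P$ for some $c$.*

*Proof.* Restricting $P$ and $Q$ if necessary, we may assume that no proper invariant subset of $D$ contains a $P$-cycle. By finiteness, some power $E=P^r$ with $r\ge 1$ satisfies $EE=E$. The invariant set $\{c:(c,c)\in E\}$ contains every $P$-cycle, so it equals $D$.

Fix $c\in D$ and put $G=\{c\}+E$. Then $c\in G=G+E$. Every element of $D$ lies on an $E$-cycle, so Lemma 3 applied to $E\trianglelefteq Q^r$ gives $G+Q^r\subseteq G$. Since $Q$ is reflexive, $P\subseteq Q^r$, and hence $G+P\subseteq G$. Thus $G$ contains a $P$-cycle through $c$, and so $\{c\}+P^r=G=D$.

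If $K\subseteq D$ is invariant and $K+P=D$, then every element of $K$ has a $P$-predecessor in $K$. So $K$ contains a cycle, and $K=D$. Applying this successively to $\{c\}+P^{r-1},\dots,\{c\}+P,\{c\}$ gives $D=\{c\}$. Hence $(c,c)\in P$. ∎

## 3. Proof of Theorem 2

Let $V=A^n$, and let $F\subseteq A^V$ be the set of idempotent $n$-ary polymorphisms of $\mathbb A$. It is invariant and contains the projections $\pi_1,\dots,\pi_n$. For $X\subseteq F$, $u,v\in V$ and $G\subseteq A$, write

$$X(v)=\{f(v):f\in X\},\qquad X(u,v)=\{(f(u),f(v)):f\in X\},$$

$$[v,G]=\{f\in F:f(v)\in G\}.$$

If $G\trianglelefteq F(v)$, then $[v,G]\trianglelefteq F$. If $X\trianglelefteq F$, then $X(v)\trianglelefteq F(v)$ and $X(u,v)\trianglelefteq F(u,v)$.

A *window* is a nonempty subset of $V$ of size at most $\theta$. Given a family $(C_v)_{v\in V}$ of nonempty ideals $C_v\trianglelefteq F(v)$, the set of local solutions on a window $S$ is

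$$F_S=\bigcap_{v\in S}[v,C_v]\ \trianglelefteq\ F.$$

Call such a family *consistent* if $F_S(w)=C_w$ for every window $S$ and every $w\in S$.

### Step 1. Propagate

**Lemma 5.** *There is a consistent family such that $C_v\subseteq B$ whenever $B\trianglelefteq A$ and at most one entry of $v$ lies outside $B$.*

*Proof.* A *derivation* is a finite rooted tree whose nodes carry labels $(v,G)$, with $v\in V$, subject to two rules.

- At a leaf, $G=B\cap F(v)$, where $B\trianglelefteq A$ and at most one entry of $v$ lies outside $B$.
- Any other node has at most $\theta$ children. If their labels are $(u_1,K_1),\dots,(u_s,K_s)$, then $G=X(v)$, where $X=\bigcap_i[u_i,K_i]$.

By induction, every label satisfies $G\trianglelefteq F(v)$. Call the label of the root *derivable*.

It suffices to show that no pair $(v,\emptyset)$ is derivable. Indeed, $(v,F(v))$ is derivable, by taking $B=A$. The sets derivable at $v$ are closed under intersection, since $\theta\ge2$. Let $C_v$ be the least of them. For $w$ in a window $S$, the pair $(w,F_S(w))$ is derivable, so $C_w\subseteq F_S(w)\subseteq C_w$, as required.

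Suppose, then, that some derivation has the empty set at its root, and take one with the fewest nodes. If $f\in F$ satisfies $f(v)\in G$ at every leaf, then it does so at every node, which is impossible. So each $\pi_i$ fails at some leaf. At a given leaf this happens for at most one $i$, so there are at least $n>\theta^{3^{|A|}-1}$ leaves. Hence some path from a leaf to the root contains at least $3^{|A|}$ *branching* nodes, meaning nodes with more than one child.

Number the nodes of this path $0,\dots,m$, starting at the leaf, and let $(v_j,G_j)$ be their labels. For $j\ge1$, let $X_j\trianglelefteq F$ be the intersection of the sets $[u,K]$ over the labels $(u,K)$ of the children of node $j$ that are off the path. If there are none, $X_j=F$. Put

$$P_j=X_j(v_{j-1},v_j)\ \trianglelefteq\ Q_j=F(v_{j-1},v_j),$$

so that $G_j=G_{j-1}+P_j$. For $0\le j<m$ put

$$H_j=\{a\in A:\{a\}+P_{j+1}\cdots P_m\neq\emptyset\},$$

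and put $H_m=A$. Since $G_m=\emptyset$, the sets $G_j$ and $H_j$ are disjoint.

There are only $3^{|A|}$ ordered pairs of disjoint subsets of $A$. So among node $0$ and the branching nodes there are $p<q$ with $(G_p,H_p)=(G_q,H_q)$. Call this pair $(G,H)$, and let

$$P=P_{p+1}\cdots P_q\ \trianglelefteq\ Q=Q_{p+1}\cdots Q_q.$$

Then $G+P=G$, and every element of $H$ has a $P$-successor in $H$.

Node $q$ is branching. Delete its off-path children with their descendants, and recompute the sets along the path. This replaces $P_q$ by $Q_q$ and gives a smaller derivation, whose root set must be nonempty. So $G_{q-1}+Q_q$ meets $H_q$, and therefore $G+Q$ meets $H$. From a common element, follow $P$-successors in $H$ until reaching an element $h\in H$ on a $P$-cycle. Lemma 3 gives $h\in G$, contradicting $G\cap H=\emptyset$. ∎

### Step 2. Shrink

**Lemma 6.** *Let $(C_v)$ be minimal among consistent families under coordinatewise inclusion. Then each $C_v$ is a minimal nonempty ideal of $F(v)$.*

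*Proof.* A *cut* is a pair $(u,G)$ such that $G\trianglelefteq F(u)$, and $G$ meets $C_u$ but does not contain it. If the lemma fails, a cut exists. We use a well-chosen cut to shrink the family.

Define a digraph on the cuts. Given a cut $(u,G)$, a window $S\ni u$ and $w\in S$, consider the sets

$$G+F_S(u,w)\ \subseteq\ G+F(u,w).$$

Both are ideals of $F(w)$, and both meet $C_w$ by consistency.

- If the larger set does not contain $C_w$, draw a *plain* arc from $(u,G)$ to $(w,\,G+F(u,w))$.
- If the larger set contains $C_w$ but the smaller does not, draw a *strict* arc from $(u,G)$ to $(w,\,G+F_S(u,w))$.

*Claim: no strict arc lies on a cycle.*

Suppose a cycle of $m$ arcs starts and ends at $(v,G)$, and its last arc is strict. If its $j$th arc comes from $u,w,S$, put $Q_j=F(u,w)$. Put $P_j=Q_j$ if that arc is plain, and $P_j=F_S(u,w)$ if it is strict. Then $P=P_1\cdots P_m\trianglelefteq Q=Q_1\cdots Q_m$, and

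$$G+P=G,\qquad C_v\subseteq C_v+P,\qquad C_v\subseteq G+Q.$$

The first holds because the cycle returns to $(v,G)$, the second by consistency, and the third because the last arc is strict. By the first two, every element of the nonempty set $C_v\setminus G$ has a $P$-predecessor in $C_v\setminus G$. So this set contains a $P$-cycle. By the third and Lemma 3, that cycle lies in $G$. This contradiction proves the claim.

Choose a strongly connected component $\mathcal K$ that no arc leaves. By the claim, every arc starting in $\mathcal K$ is plain. Along a plain arc the set $[u,G]$ can only grow. Hence $[u,G]$ is the same set $Z$ for all $(u,G)\in\mathcal K$. Put

$$C'_w=C_w\cap Z(w),\qquad W=\{w\in V:C'_w\ne C_w\}.$$

For $(u,G)\in\mathcal K$ and any $w\in V$ we have $Z(w)=G+F(u,w)$, and $\{u,w\}$ is a window. So $C'_w$ is a nonempty ideal of $F(w)$. Also $u\in W$, since $Z(u)=G$. If $w\in W$, a plain arc leads from $(u,G)$ to $(w,Z(w))$. Thus

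$$(w,Z(w))\in\mathcal K\quad\text{and}\quad Z=[w,Z(w)]\qquad\text{for all }w\in W. \tag{2}$$

We show that $(C'_v)$ is consistent, which contradicts minimality because $W\neq\emptyset$. Nothing changes on a window disjoint from $W$. So let $S$ be a window containing some $u\in W$, and let $w\in S$. Every member of $F_S\cap Z$ is a local solution on $S$ for the new family. It therefore suffices to show that $C'_w\subseteq(F_S\cap Z)(w)$.

If $w\in W$, then (2) gives $(F_S\cap Z)(w)=F_S(w)\cap Z(w)=C'_w$.

If $w\notin W$, then $C_w\subseteq Z(w)=Z(u)+F(u,w)$. No strict arc starts at $(u,Z(u))\in\mathcal K$, so

$$C_w\subseteq Z(u)+F_S(u,w)=(F_S\cap Z)(w).$$

Both equalities in this case use (2) for $u$. ∎

### Step 3. Glue

**Lemma 7.** *Let $(C_v)$ be a consistent family in which each $C_v$ is a minimal nonempty ideal of $F(v)$. Then one can choose $f_S\in F_S$ for every window $S$ so that*

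$$f_S(v)=f_T(v)\qquad\text{for all windows }S,T\text{ and all }v\in S\cap T. \tag{3}$$

*Proof.* Impose the finitely many equations (3) one at a time. Let $Y$ be the invariant set of all tuples $(f_S)_S\in\prod_S F$ that satisfy the equations imposed so far, and let

$$X=Y\cap\prod_S F_S\ \trianglelefteq\ Y.$$

Initially $X\neq\emptyset$, by consistency. We show that $X$ stays nonempty.

Let the next equation be $f_S(v)=f_T(v)$. Project $X$ and $Y$ to the pair $(f_S(v),f_T(v))$, obtaining $P\trianglelefteq Q\subseteq F(v)^2$. The set $Y$ contains $(f,\dots,f)$ for every $f\in F$, so $Q$ is reflexive on $F(v)$. Both projections of $P$ are therefore nonempty ideals of $F(v)$. They are contained in $C_v$, so by minimality both equal $C_v$. Hence $P$ has a cycle. By Lemma 4 it contains a pair $(c,c)$, which means that some member of $X$ satisfies the new equation. ∎

### Conclusion

Take the family from Lemma 5, and let $(C_v)$ be a minimal consistent family contained in it. By Lemmas 6 and 7, there is a map $t:A^n\to A$ that agrees on each window $S$ with some $f_S\in F_S$.

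Each instance of idempotence, or of preservation of a relation of $\mathbb A$, involves the values of $t$ at no more than $\theta$ points of $A^n$. On those points $t$ agrees with an idempotent polymorphism. So $t$ is itself an idempotent polymorphism.

Finally, if $B\trianglelefteq A$ and at most one entry of $v$ lies outside $B$, then $t(v)\in C_v\subseteq B$. This proves Theorem 2, and with it Theorem 1. ∎

## 4. Consequences

As in [4], absorption in the polymorphism algebra of a given finite structure is decidable, since it suffices to inspect the operations of arity $n$.

The theorem of Barto [2] also follows. By [11], an algebra in a congruence distributive variety has terms satisfying (1) and $d_i(x,y,x)=x$. Every singleton is then an ideal of $A$. So if the algebra is finite and finitely related, the operation $t$ of Theorem 2 is a near unanimity term operation of arity $\theta^{3^{|A|}-1}+1$.
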